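\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}
\usepackage{bm}

\begin{document}

\title{Phase diagram of a 3D Bose gas in a strong speckle: superfluidity along the optical vortex lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the superfluid transition of a three-dimensional Bose gas in a repulsive laser speckle whose correlation length $\sigma$ is large but finite. This transition has so far been placed at the percolation threshold of the potential. We find that it is set instead by thermal phase fluctuations in thin tubes, which surround the zero lines of the light field and touch at rare saddle points. Using the known random-walk geometry of these lines, we derive the transition point to leading order in the tube radius, up to one purely geometric constant. The critical temperature first rises with the disorder strength $\bar V$. It reaches a maximum enhancement proportional to $(n^{1/3}\sigma)^{8/13}(n^{1/3}a)^{2/13}$, where $n$ is the density and $a$ the scattering length, and then decreases as $\bar V^{-1/4}$. We give the whole curve in closed form, as well as the critical entropy and the result for a harmonic trap.
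\end{abstract}

\maketitle

\section{Introduction}

The effect of disorder on superfluidity is an old question in the physics of interacting bosons \cite{Fisher1989}. Cold atoms in a laser speckle realize it with a random potential whose statistics are known. In three dimensions (3D), the critical temperature has been calculated for weak uncorrelated disorder \cite{Lopatin2002}, and it has been simulated for speckle grains smaller than the distance between atoms \cite{Pilati2009,Pilati2010}. Scaling estimates exist for the ground state in strong disorder \cite{Falco2009}. Recent work has addressed the reduction of the superfluid fraction inside the superfluid phase \cite{Geier2024,Muller2026}.

For large grains, the phase diagram was obtained by Bourdel \cite{Bourdel2012} from the local density approximation (LDA) and from the assumption that the gas is superfluid when its locally condensed part percolates. With the numerical threshold $\alpha\bar V$, $\alpha\approx4\times10^{-4}$ \cite{Pilati2010}, the 3D critical temperature rises with the mean disorder $\bar V$ and then falls to zero at a disorder proportional to $\alpha^{-2}$. The correlation length $\sigma$ does not appear. In 2D, simulations have since shown that percolation overestimates the superfluid region \cite{Carleo2013}. To our knowledge, no replacement for the percolation criterion has been given in 3D.

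In this paper, we derive one. The condensate occupies thin tubes around the optical vortex lines, on which the intensity vanishes. The tubes form a sparse network, and the transition occurs when phase coherence extends from one junction to the next. The general idea is that of Shevchenko for superfluid dislocation networks \cite{Shevchenko1988,Boninsegni2007,Meier2012}. In a speckle, both the stiffness of the tubes and the density of junctions can be calculated. Moreover, the network becomes tree-like for thin tubes, for the reason given by de Gennes for the vulcanization of long polymers \cite{deGennes1977}. We can therefore locate the maximum of the critical temperature and obtain its decrease at stronger disorder. Both depend on $\sigma$, and neither involves $\alpha$.

The calculation is an asymptotic one, with an estimate of each neglected term, and not a mathematical proof. It uses two properties of the vortex lines that are known from simulations and field theory. It also contains one geometric constant, which we define but do not evaluate. The exponents and the shape of the transition curve are independent of this constant.

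Section II introduces the model and states the criterion, which is derived in Sec.~III. Sections IV and V give the phase diagram in terms of temperature and of entropy. Section VI compares it with earlier results and with experimental conditions.

\section{The local density approximation in a 3D speckle}

The atoms have a mass $m$ and a coupling constant $g=4\pi\hbar^2a/m$, with $a>0$. The thermal wavelength is $\lambda=(2\pi\hbar^2/mk_BT)^{1/2}$, so that $g=2a\lambda^2k_BT$. The potential is $V=\bar V|\mathcal E|^2$, where $\mathcal E=\mathcal E_1+i\mathcal E_2$ is a circular complex Gaussian field with
\begin{equation}
\langle\mathcal E({\bf r})\mathcal E^*(0)\rangle=e^{-r^2/4\sigma^2}.
\label{corr}
\end{equation}
The intensity then has an exponential distribution and a Gaussian correlation function of radius $\sigma$, as in Ref.~\cite{Bourdel2012}.

Let $\mu_c(T)$ be the critical chemical potential of the homogeneous gas, and $n_s(x)$ its superfluid density at chemical potential $\mu_c+x$. We define
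\begin{equation}
\delta=\mu-\mu_c,\qquad \epsilon=\delta/\bar V .
\end{equation}
In the LDA, the gas is locally superfluid where $|\mathcal E|^2<\epsilon$. Our small parameter is $\epsilon$. To leading order, the spatial average of the local superfluid density is
\begin{equation}
\bar n_s=\frac1{\bar V}\int_0^\delta n_s(x)\,dx .
\label{nbar}
\end{equation}

The field vanishes on lines \cite{Berry2000}. For $\epsilon\ll1$, the locally superfluid region consists of tubes of radius $R\sim\sigma\sqrt\epsilon$ around them. We take the following properties of the lines from the literature.

(i) A finite fraction of their length is in infinite lines. For the field (\ref{corr}), this fraction is $0.716\pm0.015$ \cite{Scherrer1998}. A similar value is found for propagating speckles \cite{OHolleran2008}.

(ii) On scales much larger than $\sigma$, the lines behave as independent random walks. In particular, the probability that a line returns within $\sigma$ of its starting point after an arc length larger than $\ell$ decreases as $(\sigma/\ell)^{1/2}$. This Brownian behavior is seen in simulations \cite{Vachaspati1984,OHolleran2008} and is explained by the field theory of Ref.~\cite{Nahum2012}.

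By (i), the region $V<\delta$ contains infinite lines for any $\delta>0$, so percolation cannot select a transition point. We show in the next section that the gas is superfluid when the left-hand side of
\begin{equation}
\bar n_s\lambda^2\sigma\sqrt\epsilon=\frac{\sqrt\pi}{8\kappa}\left[1+O(\epsilon^{1/4})\right]
\label{main}
\end{equation}
exceeds the right-hand side. Here $\kappa$ is a number of order one, defined below from the geometry of the lines alone. Equation (\ref{main}) is our main result. It holds for any local equation of state, provided that $R$ is large compared with the healing length $\ell_0$ of the gas on the axis of a tube.

\section{Superfluid transition in the network of tubes}

\subsection{Phase fluctuations along a tube}

At distances larger than $\ell_0$, the statistical weight of the phase $\theta$ is $e^{-\mathcal S}$, with
\begin{equation}
\mathcal S=\frac{\lambda^2}{4\pi}\int n_s(\delta-V)\,|\nabla\theta|^2\,d^3r .
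\end{equation}
Near a zero line, $\mathcal E_1$ and $\mathcal E_2$ can be used as transverse coordinates. Their Jacobian is $J=|\nabla\mathcal E_1\times\nabla\mathcal E_2|$. The superfluid density per unit length of the tube is thus
\begin{equation}
\int\frac{d^2\mathcal E}{J}\,n_s(\delta-\bar V|\mathcal E|^2)=\frac{\pi\bar n_s}{J}.
\end{equation}
The phase is uniform across a thin tube. We measure distances along the line with the weighted length $d\tau=J\,d\ell$, which absorbs the random variations of the cross section:
\begin{equation}
\mathcal S=\frac{\tau_c}{4}\int\left(\frac{d\theta}{d\tau}\right)^2d\tau,\qquad\tau_c=\bar n_s\lambda^2 .
\label{tube}
\end{equation}
Over a weighted length $\tau$, the phase acquires a variance $2\tau/\tau_c$, and its coherence decays as $e^{-\tau/\tau_c}$. A single tube has no long-range order, even if it is infinite. Order requires junctions.

We will need the total weighted length per unit volume. By Eq.~(\ref{corr}), the six components of $\nabla\mathcal E_1$ and $\nabla\mathcal E_2$ are independent of each other and of $\mathcal E$, with variance $s^2=1/4\sigma^2$. Hence $\langle J^2\rangle=9s^4-3s^4=6s^4$. The probability density of $\mathcal E$ at zero is $1/\pi$, so that
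\begin{equation}
\mathcal T=\langle\delta^{(2)}(\mathcal E)J^2\rangle=\frac{6s^4}{\pi}=\frac{3}{8\pi\sigma^4}.
\label{length}
\end{equation}

\subsection{Density of junctions}

Two tubes touch when they are separated by a saddle point of $|\mathcal E|$ lower than $\sqrt\epsilon$. These saddles are the avoided crossings of vortex lines \cite{Dennis2008}. To count them, consider a point where $|\mathcal E|=\rho\ll1$, and choose the global phase such that $\mathcal E$ is real and positive there. At this point,
\begin{gather}
\nabla|\mathcal E|=\nabla\mathcal E_1,\nonumber\\
\partial_i\partial_j|\mathcal E|=H_{ij}+\frac{\partial_i\mathcal E_2\,\partial_j\mathcal E_2}{\rho},
\end{gather}
with $H_{ij}=\partial_i\partial_j\mathcal E_1$. For $\rho\to0$, the Hessian has one large eigenvalue $|\nabla\mathcal E_2|^2/\rho$. The two others are those of the $2\times2$ block $H_\perp$ orthogonal to $\nabla\mathcal E_2$.

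If $\det H_\perp<0$, the field near a critical point has the form
\begin{equation}
\mathcal E\simeq\rho+\tfrac12(Ax^2-By^2)+iCz,
\label{saddle}
\end{equation}
with $A,B\sim\sigma^{-2}$ and $C\sim\sigma^{-1}$. Its zeros are the two branches of a hyperbola, and the saddle joins them into a junction with four legs. If $\det H_\perp>0$, the critical point is an isolated minimum or the center of a small loop, and it connects nothing.

Equation (\ref{corr}) gives $\langle\mathcal E_1H_{ij}\rangle=-s^2\delta_{ij}$ and
\begin{equation}
\langle H_{ij}H_{kl}\rangle=h^2(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}),
\end{equation}
with $h^2=1/8\sigma^4=2s^4$. The gradients are independent of $H$. Conditioning on $\mathcal E_1=\rho$ adds a negligible mean of order $\rho$ and subtracts $2s^4\delta_{ij}\delta_{kl}$ from the covariance, which cancels its first term. It follows that
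\begin{equation}
\det H_\perp=u_0^2-u_1^2-u_2^2,
\end{equation}
where $u_0=(H_{11}+H_{22})/2$, $u_1=(H_{11}-H_{22})/2$ and $u_2=H_{12}$ are independent Gaussian variables of variance $h^2$. Since $u_1^2+u_2^2$ is exponentially distributed with mean $2h^2$,
\begin{equation}
\langle\max(-\det H_\perp,0)\rangle=2h^2\langle e^{-u_0^2/2h^2}\rangle=\sqrt2\,h^2 .
\end{equation}

The Kac-Rice formula gives the density of junctions as the product of three factors: the probability $2\rho\,d\rho$ of the modulus, the probability density of $\nabla\mathcal E_1$ at zero, and the mean absolute determinant of the Hessian over the saddles. We find
\begin{align}
n_J&=\int_0^{\sqrt\epsilon}\frac{2\rho\,d\rho}{(2\pi s^2)^{3/2}}\,\frac{3s^2}{\rho}\,\sqrt2\,h^2\nonumber\\
&=\frac{3\sqrt\epsilon}{4\pi^{3/2}\sigma^3}.
\label{nJ}
\end{align}
As a check, replacing $\sqrt2h^2$ by $\langle\det H_\perp\rangle=-h^2$ gives an Euler characteristic $-\frac32\sqrt\epsilon/[(2\pi)^{3/2}\sigma^3]$ per unit volume. This is the low-level limit of the known result for a $\chi^2$ field with two components \cite{Worsley1994}.

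\subsection{The transition point}

Junctions are rare: along a line, they are separated by an arc length $\ell_J\sim\sigma/\sqrt\epsilon$. Only those whose four legs all go to infinity matter at leading order, because a finite loop attached at a single point can be integrated out without affecting the other phases. Let $P_4$ be the fraction of low saddles of this type, and $P_\infty$ the fraction of the weighted length that belongs to infinite lines. Both are nonzero constants by (i) and (ii). We define
\begin{equation}
\kappa=P_4/P_\infty .
\end{equation}
Each junction lies on two strands. From Eqs.~(\ref{length}) and (\ref{nJ}), the number of relevant junctions per unit weighted length of an infinite line is
\begin{equation}
\gamma=\frac{2P_4n_J}{P_\infty\mathcal T}=\frac{4\kappa}{\sqrt\pi}\,\sigma\sqrt\epsilon .
\label{gamma}
\end{equation}
These junctions are rare local events, far apart compared with $\sigma$, and by (ii) they form a Poisson process. The lengths $\tau$ of the links between junctions are therefore independent and exponential, and
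\begin{equation}
c_p\equiv\langle e^{-p\tau/\tau_c}\rangle=\frac{\gamma\tau_c}{p+\gamma\tau_c}.
\end{equation}

We integrate Eq.~(\ref{tube}) over the phase inside each link, including its windings. A link between junctions $i$ and $j$ then has the Villain weight \cite{Villain1975}
\begin{equation}
\sum_{k\in\mathbb Z}e^{-k^2\tau/\tau_c}\,e^{ik(\theta_i-\theta_j)} .
\label{villain}
\end{equation}
We approach the transition of this model from both sides.

On the normal side we use an exact inequality, analogous to Fisher's bound for the Ising model \cite{Fisher1967}. After integration over the phases, the partition function $Z$ is a sum over conserved integer currents $k$. The correlation $\langle e^{i(\theta_i-\theta_j)}\rangle$ equals $Z_{ij}/Z$, where $Z_{ij}$ is the same sum with one unit of current flowing from $i$ to $j$. Each term of $Z_{ij}$ contains a self-avoiding path from $i$ to $j$ along which $k\ge1$. Removing one unit along this path produces a term of $Z$, and for a given path this map is one-to-one. Since $k^2-(k-1)^2\ge1$, we get, on any network,
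\begin{equation}
\langle e^{i(\theta_i-\theta_j)}\rangle\le\sum_{\text{paths }i\to j}e^{-\tau_{\rm path}/\tau_c}.
\label{paths}
\end{equation}
At most $4\times3^{p-1}$ paths of $p$ links start from a junction, and each has a mean weight $c_1^p$. The correlations are summable if $3c_1<1$, and the gas is then normal.

On the superfluid side we use the fact, justified below, that the network is locally a tree. The method is the standard one for spin models on trees \cite{Lyons1989,Pemantle1999}. Let $M$ be the mean of $e^{i\theta}$ at the free end of a branch. To linear order, the three branches that enter a junction add up, and Eq.~(\ref{villain}) transmits their sum through the fourth link:
\begin{equation}
M=e^{-\tau/\tau_c}(M'+M''+M''').
\end{equation}
The mean of $M$ is multiplied by $3c_1$ at each generation. Its second moment evolves as $\langle M^2\rangle\to c_2(3\langle M^2\rangle+6\langle M\rangle^2)$. When $3c_1=1$, we have $3c_2=3/5<1$. The ratio $\langle M^2\rangle/\langle M\rangle^2$ thus stays bounded, and the mean is representative of a typical branch. The normal state is unstable as soon as $3c_1>1$.

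The two sides meet at $3c_1=1$, that is,
\begin{equation}
2\gamma\tau_c=1 .
\end{equation}
With Eqs.~(\ref{tube}) and (\ref{gamma}), this is the criterion (\ref{main}).

\subsection{Size of the neglected terms}

\emph{Resistance of the junctions.} We gave the four legs a common phase. Write the height of the saddle as $\rho^2=(1-w)\epsilon$. By Eq.~(\ref{saddle}), the neck has a width and a length of order $\sigma(\sqrt\epsilon-\rho)^{1/2}$, and a thickness of order $\sigma\sqrt{w\epsilon}$. Its stiffness is of order $n_s(w\delta)\sigma\sqrt{w\epsilon}$. That of a link is $\pi\bar n_s\gamma\sim n_s(\delta)\sigma\epsilon^{3/2}$. For $n_s$ linear or concave, the neck is stiffer by a factor of at least $w^{3/2}/\epsilon$. Only a fraction $O(\epsilon^{2/3})$ of the junctions are imperfect contacts.

\emph{Finite loops.} A loop of length $\ell$ attached to a line matters if it carries a second junction, or if the first junction short-circuits an appreciable part of a link. Both effects have a weight $\min(1,\ell/\ell_J)$. By (ii), their total contribution is
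\begin{equation}
\int_\sigma^\infty\frac{\sqrt\sigma\,d\ell}{\ell^{3/2}}\min\left(1,\frac{\ell}{\ell_J}\right)\sim\sqrt{\frac{\sigma}{\ell_J}}\sim\epsilon^{1/4}.
\end{equation}

\emph{Large cycles.} By (ii), an infinite line diffuses in $\tau$ with a coefficient $D\sim\sigma^3$. The weighted sum over the paths of the tree has the Fourier transform
\begin{align}
\chi(q)&=\sum_{p\ge0}\frac{(3\gamma)^p}{(\gamma+\tau_c^{-1}+Dq^2)^{p+1}}\nonumber\\
&=\frac1{\tau_c^{-1}-2\gamma+Dq^2}.
\end{align}
A link spans a distance $L\sim(D/\gamma)^{1/2}\sim\sigma\epsilon^{-1/4}$. A cycle is formed when the second strand of a junction belongs to a distant part of the same path. At the transition, the probability of this event is
\begin{equation}
\frac1{\mathcal T}\int_{q<1/L}\frac{d^3q}{(2\pi)^3}\,\chi(q)\sim\frac{\sigma^4}{DL}\sim\epsilon^{1/4}.
\end{equation}
The integral converges at small $q$ in 3D. Equivalently, the volume spanned by one link contains $n_JL^3\sim\epsilon^{-1/4}\gg1$ junctions. This is the Ginzburg criterion of Ref.~\cite{deGennes1977}. The cycles shift the transition by the relative amount quoted in Eq.~(\ref{main}).

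\emph{The phase-only action.} Corrections to the LDA and tunneling between tubes are confined to the tube walls, and they vanish for $R\gg\ell_0$. At the transition, Eq.~(\ref{main}) gives $n_s\lambda^2R\sim1/\epsilon$ on the axis. Transverse phase fluctuations are therefore of order $\epsilon$, and a phase slip costs at least $k_BT/\epsilon$. Quantum phase fluctuations are controlled by the inverse of the Luttinger parameter $n_sR^2\ell_0$, which is large in a dilute gas with $R\gg\ell_0$.

\section{Phase diagram as a function of temperature and disorder}

\subsection{Gas in a box}

In a dilute gas, $n_s(x)=x/g$ outside the narrow critical region $x\lesssim k_BT(a/\lambda)^2$. Then $\bar n_s=\epsilon^2\bar V/2g$, and Eq.~(\ref{main}) gives the critical value
\begin{equation}
\epsilon_c=\left(\frac{\sqrt\pi}{2\kappa}\,\frac a\sigma\,\frac{k_BT}{\bar V}\right)^{2/5}.
\label{eps}
\end{equation}
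This temperature-dependent quantity takes the place of the constant $\alpha$ of Ref.~\cite{Bourdel2012}. It is small as soon as $\bar V\gg k_BTa/\sigma$.

With $\ell_0=\hbar/\sqrt{m\delta}$, we find $R/\ell_0\sim\sigma/\xi$, where $\xi=\hbar/\sqrt{mg\bar n_s}$ is the healing length at the mean density. Increasing the disorder at fixed $\bar n_s$ narrows the tubes and shortens $\ell_0$ in the same proportion. The usual condition $\sigma\gg\xi$ is therefore sufficient for the LDA to hold across a tube.

The thermal cloud is nearly ideal. We average its density $\lambda^{-3}\sum_ll^{-3/2}e^{-lV/k_BT}$ over the exponential distribution of $V$:
\begin{equation}
\bar n_{\rm th}=\frac{F(u)}{\lambda^3},\qquad F(u)=\sum_{l\ge1}\frac{l^{-3/2}}{1+lu},
\end{equation}
where $u=\bar V/k_BT$. The relative corrections are of order $a/\lambda$, $\epsilon$ and $\delta/k_BT$.

Let $T_0$ be the condensation temperature of the clean ideal gas of density $n$. We set $t=T/T_0$, $v=\bar V/k_BT_0$ and $f=\bar n_s/n$. Inserting $\epsilon^2=2g\bar n_s/\bar V$ into Eq.~(\ref{main}) and taking the fourth power gives $f^5=t^4v/\Lambda$, with
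\begin{align}
\Lambda&=\frac{2^{14}}{\pi^2}\,\zeta(3/2)^{10/3}\,\kappa^4n^{5/3}\sigma^4a\nonumber\\
&\approx4.1\times10^4\,(\kappa n^{1/3}\sigma)^4\,n^{1/3}a .
\end{align}
The condition $n=\bar n_{\rm th}+\bar n_s$ is then the equation of the phase boundary,
\begin{equation}
1=\frac{t^{3/2}F(v/t)}{\zeta(3/2)}+\left(\frac{t^4v}{\Lambda}\right)^{1/5}.
\label{boundary}
\end{equation}
The first term describes the compression of the gas by the disorder, as in Ref.~\cite{Bourdel2012}. The second is the fraction of atoms that the tubes must hold in order to be coherent.

The condition $\sigma\gg\xi$ implies $\Lambda\gg1$. The second term thus matters only for $v\gg t$, where $F(u)\simeq\zeta(5/2)/u$. With $r=\zeta(5/2)/\zeta(3/2)\approx0.514$, we have $1-f=rt^{5/2}/v$. The boundary can then be parametrized by $f$:
\begin{gather}
t=\left[\frac\Lambda r\,f^5(1-f)\right]^{2/13},\nonumber\\
v=\left[\frac{r^8\Lambda^5f^{25}}{(1-f)^8}\right]^{1/13}.
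\label{param}
\end{gather}
The critical temperature first grows as $\bar V^{2/5}$. It is largest at $f=5/6$, where
\begin{align}
T_{\max}&\approx3.7\,(\kappa n^{1/3}\sigma)^{8/13}(n^{1/3}a)^{2/13}\,T_0,\label{Tmax}\\
\bar V_{\max}&\approx83\,(\kappa n^{1/3}\sigma)^{20/13}(n^{1/3}a)^{5/13}\,k_BT_0 .
\end{align}
In units of $T_{\max}$ and $\bar V_{\max}$, the curve has no free parameter (Table~\ref{tab}). Beyond the maximum, $f$ tends to one and
\begin{equation}
k_BT_c=16\sqrt\pi\,\kappa\,\frac{\hbar^2n\sigma}{m}\left(\frac{2gn}{\bar V}\right)^{1/4}.
\label{tail}
\end{equation}
Just above this temperature, almost all the atoms are locally condensed and the tubes are connected, yet the gas is normal.

\begin{table}[t]
\caption{Points of the transition curve in a box, from Eqs.~(\ref{param}) and (\ref{entropy}). The locally condensed fraction at the transition is $f$.}
\label{tab}
\begin{ruledtabular}
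\begin{tabular}{cccc}
$f$&$\bar V/\bar V_{\max}$&$T_c/T_{\max}$&$S_c/Nk_B$\\
\hline
0.2&0.024&0.42&2.35\\
0.5&0.19&0.80&1.47\\
5/6&1&1&0.49\\
0.95&2.7&0.92&0.15\\
0.99&7.9&0.74&0.03
\end{tabular}
\end{ruledtabular}
\end{table}

We now check that the approximations are compatible. At the maximum, $\bar n_s=5\bar n_{\rm th}$ gives $\delta/k_BT=[20\zeta(5/2)a/\lambda]^{1/2}$. For $a\ll\lambda$, this is small and yet far above the critical region. The two conditions $\sigma\gg\xi$ and $a\ll\lambda$ at $T_{\max}$ read
\begin{equation}
(na^3)^{-1/6}\ll n^{1/3}\sigma\ll(na^3)^{-7/6},
\label{window}
\end{equation}
which is a wide range for a dilute gas.

Well below $\bar V_{\max}$, the conditions on $\bar n_s$ may fail, but they are restored by a condensate that is still a negligible part of $n$. The first term of Eq.~(\ref{boundary}) then fixes $T_c$ alone. Well above $\bar V_{\max}$, $\delta/k_BT$ is no longer small, but the thermal cloud is negligible.

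Equation (\ref{tail}) holds as long as the gas is dilute inside the tubes and $\ln(1/\epsilon)\ll(\sigma/\xi)^2$. The second condition excludes from a typical link the Gaussian-rare places where the field gradient is steep enough to make $R\sim\ell_0$. We do not determine what happens beyond this range.

Finally, Eq.~(\ref{main}) also covers the limit $\sigma\to\infty$ at fixed $\bar V$ and $T$. The tubes are then in the critical region, where $n_s\propto x^\nu$ with $\nu\approx0.672$. The critical chemical potential approaches $\mu_c$ as $\delta\propto\sigma^{-2/(2\nu+3)}\approx\sigma^{-0.46}$.

\subsection{Gas in a harmonic trap}

We follow Ref.~\cite{Bourdel2012} and locate the transition at the center of a trap of mean frequency $\omega$. This requires a condensed region much larger than $L$. Equation (\ref{eps}) then fixes the chemical potential. For $\bar V\gg k_BT\gg\delta$, we integrate the two mean densities over the trap and obtain
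\begin{equation}
N=\frac{\zeta(4)(k_BT)^4}{\bar V(\hbar\omega)^3}+\frac{8\sqrt2}{105}\,\frac{a_{\rm ho}}{a}\left(\frac{\bar V}{\hbar\omega}\right)^{5/2}\epsilon_c^{7/2},
\end{equation}
with $a_{\rm ho}=\sqrt{\hbar/m\omega}$. The second term scales as $\bar V^{11/10}T^{7/5}$. The critical temperature therefore rises as $\bar V^{1/4}$ and then falls as $\bar V^{-11/14}$. If $f$ is the fraction of atoms in the second term, eliminating $\bar V$ gives $T_c^{58/11}\propto f^{10/11}(1-f)$. The maximum is at $f=10/21$.

\section{Critical entropy and adiabatic loading}

When the disorder is turned on slowly, the entropy is conserved. In a box, the average of the ideal-gas entropy density over $V$ is
\begin{equation}
\frac{k_B}{\lambda^3}\sum_{l\ge1}\left[\frac52\,\frac{l^{-5/2}}{1+lu}+\frac{u\,l^{-3/2}}{(1+lu)^2}\right].
\end{equation}
The entropy per thermal atom is $1.28\,k_B$ for $u=0$. For $u\gg1$, the two terms give $\frac52\zeta(7/2)/u$ and $\zeta(7/2)/u$, so that at the transition
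\begin{equation}
\frac{S_c}{Nk_B}=\frac{7\zeta(7/2)}{2\zeta(5/2)}\,(1-f)\approx2.94\,(1-f).
\label{entropy}
\end{equation}
The increase from $1.28$ is due to the change in the density of states \cite{Pinkse1997,Bourdel2012}. Reference \cite{Bourdel2012} reports a maximum near $2.1$, which is the value given by the first term alone.

Equations (\ref{param}) and (\ref{entropy}) give the boundary in the entropy-disorder plane. Along an adiabatic ramp with $u\gg1$, the fraction $f=1-S/(2.94Nk_B)$ is constant and $T\propto\bar V^{2/5}$. The left-hand side of Eq.~(\ref{main}) then decreases as $\bar V^{-13/20}$. Superfluidity is lost at the disorder $v(f)$ of Eq.~(\ref{param}), which is proportional to $\sigma^{20/13}a^{5/13}$. A gas with $1.28<S/Nk_B<2.94$ is initially normal, becomes superfluid during the ramp, and turns normal again at this point.

\section{Comparison to earlier results and to experiments}

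We take $na^3=10^{-6}$, as in Ref.~\cite{Bourdel2012}, and $n^{1/3}\sigma=30$, for which $\sigma/\xi\approx10$. The percolation criterion gives a maximum of order $10^2\,T_0$ whatever the value of $\sigma$, and a critical temperature that vanishes at $\bar V\approx1.2\times10^7gn$. Equation (\ref{Tmax}) gives instead $T_{\max}\approx15\,\kappa^{8/13}T_0$, reached at $\bar V\approx7\times10^4\kappa^{20/13}gn$. At the former critical disorder, Eq.~(\ref{tail}) still gives $T_c\approx5\kappa T_0$. Percolation thus overestimates the largest enhancement, and it ends the superfluid phase too early.

These numbers are only leading-order values. At the maximum of this example, $\epsilon^{1/4}\approx0.3$ and $\delta/k_BT\approx0.9$. The second source of error can be removed by using the full homogeneous equation of state in Eq.~(\ref{main}) and in the mean density.

The simulations of Refs.~\cite{Pilati2009,Pilati2010} have $n^{1/3}\sigma<1$. They lie outside the range (\ref{window}), and the decrease of $T_c$ that they find does not conflict with our results. Current 3D experiments use grains of about $0.5\,\mu$m \cite{Yu2026}, comparable to a typical healing length. A test would require larger grains and a cloud that contains many of them. The criterion can be tested more simply by simulating the phase model on a numerically generated speckle. Tracing the zero lines in the same speckle would give $\kappa$.

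\section{Conclusion}

We have obtained the superfluid transition of a 3D Bose gas in a repulsive speckle with large grains, from the random-walk geometry of its vortex lines. The percolation criterion is replaced by Eq.~(\ref{main}), which compares the coherence length of a tube with the distance between junctions. Disorder compresses the gas, which favors condensation, but it also makes the junctions rarer. The balance between these effects limits the enhancement of the critical temperature to the value (\ref{Tmax}) and leads to a $\bar V^{-1/4}$ decrease at stronger disorder. The value of $\kappa$ and the end point of the superfluid phase at zero temperature remain to be determined.

\end{document}
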